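\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\title{The Einstein-Dirac Equation on Simply Connected Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine up to homeomorphism the closed simply connected 4-manifolds on which the Einstein-Dirac equation has a solution with non-zero eigenvalue and non-negative scalar curvature. They are exactly the spin manifolds of signature zero. In fact, every connected sum of copies of $S^2\times S^2$ carries infinitely many solutions, and on each of these manifolds the values of the action are dense in $(0,\infty)$. The solutions consist of a standing spinor wave of high frequency on a collapsed cylinder over a 3-torus, whose ends are closed by two periodic Schwarzschild spaces.
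\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

{\small\tableofcontents}
\setcounter{section}{-1}

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian spin manifold with scalar curvature $S$ and Dirac operator $D$. For a fixed $\lambda\in\R$, the critical points of the action
\[
W(g,\psi)=\int_M\big(S\pm\{\lambda|\psi|^2-(D\psi,\psi)\}\big)
\]
are the solutions of the Einstein-Dirac equation
\[
D\psi=\lambda\psi,\qquad Ric-\tfrac12Sg=\pm\tfrac14T_\psi,\qquad
T_\psi(X,Y):=(X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi).
\]
A solution $\psi\not\equiv0$ is called an Einstein spinor. Since $(n-2)S=\mp\lambda|\psi|^2$, either $S\ge0$ or $S\le0$. For $\lambda=0$ the Einstein spinors are the parallel spinors, so the case of interest is $\lambda\ne0$.

The system comes from general relativity (see [8]). Its Riemannian study was begun by Kim and Friedrich [14]. Besides the real Killing spinors, they found solutions on Sasakian manifolds and on certain products of dimension $n\ge8$. Friedrich [10] and Belgun [3] classified special 3-dimensional solutions, and Kim [13] constructed non-compact solutions on warped products. Maalaoui and Martino studied compactness [19], as well as the system obtained by varying $g$ only within a conformal class [20]. Dimension four has remained almost untouched. The only closed 4-manifold with a real Killing spinor of non-zero Killing number is the round sphere (see [2]), and we know of no other closed simply connected solution with $\lambda\neq0$ in the literature.

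Our aim is to settle the existence problem for simply connected 4-manifolds in the case $S\ge0$. By the theorem of Lichnerowicz the signature must vanish. We show that, up to homeomorphism, there is no further obstruction (Theorem 6.3):
\begin{quote}\it
A closed simply connected spin 4-manifold is homeomorphic to one carrying an Einstein spinor with $\lambda\ne0$ and $S\ge0$ if and only if its signature is zero.
\end{quote}
This follows from an existence theorem on the smooth manifolds $\#\ell(S^2\times S^2)$, $\ell\ge1$ (Theorem 6.1). Each of them carries infinitely many solutions. After normalizing $\lambda=1$, the actions of these solutions are dense in $(0,\infty)$. Thus there is no energy gap, and a bound on the action does not imply compactness (Corollary 6.2).

The main idea is to give up first order equations of Killing type and to use eigenspinors far out in the spectrum. A spinor that oscillates rapidly in one direction has the energy-momentum tensor of dust. The Einstein equation with dust has explicit solutions on $(0,1)\times T^3$, the Riemannian analogues of the Heckmann-Sch\"ucking cosmologies, and these have a Kasner singularity at each end (Section 1). For suitable collapsing tori, both singularities can be replaced by small Ricci-flat periodic Schwarzschild spaces (Section 2). We invert the linearized dust equation on the resulting manifold in Sections 3 and 4. In Section 5 we show that true eigenspinors produce the dust tensor, uniformly for all nearby metrics. We do not know that their eigenvalues are simple, and the perturbations we allow move them by much more than their spacing. However, conservation of the Dirac current at the two ends forces the eigenvalues into separated clusters. The Lefschetz fixed point theorem then selects the metric and the eigenspinor simultaneously (Section 6).

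The periodic Schwarzschild spaces are due to Myers [21] and Korotkin/Nicolai [15], and their use in gluing constructions was proposed by Anderson [1]. The closest earlier results concern Einstein metrics. Ozuch [22] and Chu/Stern [5] recently constructed such metrics on $\#\ell(S^2\times S^2)$; see also Li/Sun [16]. The passage from existence to a homeomorphism classification is the same here as in [22]. Li/Sun [17] obtained Einstein metrics on $S^4$ that collapse to an interval through Kasner necks. We do not use these results, and our metrics are far from Einstein: away from the ends, their Einstein tensor is asymptotically of rank one.

\section{A dust metric and the periodic Schwarzschild spaces}

We write $G(g)=Ric-\frac12Sg$. On symmetric 2-tensors we put $\delta=-\mathrm{div}$, and $\delta^*$ denotes its formal adjoint. Let $g$ be a metric on $(0,1)\times\R^3$, with coordinates $(r,x)$. Put $ds=dr/|dr|$, let $J\,dx$ be the volume form of the slices $r=\mathrm{const}$, and define
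\[
\cT(g):=-\frac{4}{3J}\,ds\otimes ds,\qquad \cE(g):=G(g)-\cT(g).
\]
A tensor is {\it homogeneous} if it is invariant under the translations of $\R^3$. For homogeneous $g$, the function $s$ is the arc length of the geodesics normal to the slices. In this case we denote by $P$ the shape operator of the slices multiplied by $J$.

A {\it Kasner triple} is a vector $p\in\R^3$ with $\sum p_i=\sum p_i^2=1$. Then $q_i:=\frac23-p_i$ is again a Kasner triple, and $p\cdot q=-\frac13$. We write $\mathbf 1=(1,1,1)$ and let $\nu$ be a unit vector orthogonal to $\mathbf 1$ and $p$.

\begin{lemma}
If $g$ is homogeneous, then $\cE(g)$ is divergence-free and has no mixed normal-tangential components. It vanishes if and only if
\begin{equation}\label{dust}
\frac{dP}{ds}=-\frac23\,\mathrm{Id},\qquad \sigma_2(P)=-\frac43J .
\end{equation}
The metrics $dr^2+\sum a_i^2dx_i^2$ with $a_i=e^{\alpha_i}(r-r_0)^{p_i}(r_1-r)^{q_i}$ and $\sum\alpha_i=0$ are solutions on $r_0<r<r_1$.
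\end{lemma}

\begin{proof}
The slices are flat and have parallel second fundamental form. Hence $G$ has no mixed components, $G(\p_s,\p_s)=\sigma_2(P)/J^2$, and the tangential part of the Ricci endomorphism is $-J^{-1}dP/ds$. This gives \eqref{dust}. The tensor $\cT$ is divergence-free because $J\,\cT(\p_s,\p_s)$ is constant. For the listed metrics we have $J=(r-r_0)(r_1-r)$ and $P_i=p_i(r_1-r)-q_i(r-r_0)$, which satisfy \eqref{dust}.
\end{proof}

We denote by $g_*$ the solution with $\alpha=0$, $r_0=0$, $r_1=1$. For this metric,
\[
a_i=r^{p_i}(1-r)^{q_i},\qquad J=v:=r(1-r),\qquad P_i=p_i-\tfrac23r .
\]

Next we recall the Ricci-flat spaces that will close the two ends. Let $(\rho,z)$ be cylindrical coordinates on $\R^3$. Let $\cG$ be the harmonic function of period 1 in $z$ with singularities $\frac12(\rho^2+(z-j)^2)^{-1/2}$, $j\in\Z$, and with $\cG=-\log\rho+O(e^{-\rho})$ at infinity. For $0<\beta<1$ put
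\[
U=-\int_{-\beta/2}^{\beta/2}\cG(\rho,z-z')\,dz',\qquad
\gamma_\rho=\rho(U_\rho^2-U_z^2),\qquad \gamma_z=2\rho U_\rho U_z ,
\]
where $\gamma-\beta^2\log\rho\to0$ at infinity. With $\cG_\pm=\cG(\rho,z\mp\beta/2)$, the definition gives
\begin{equation}\label{Uder}
U_z=\cG_+-\cG_-,\qquad 0\le\rho U_\rho\le1 .
\end{equation}

\begin{lemma}[see {[21], [15], and [12, Section 4]}]
For suitable constants $b,b'>0$, the metric
\begin{equation}\label{weyl}
e^{2\gamma-2U}(d\rho^2+dz^2)+b^2e^{2U}d\theta^2+b'^2\rho^2e^{-2U}d\varphi^2,\qquad\theta,\varphi\in\R/\Z,
\end{equation}
extends across $\rho=0$ to a complete Ricci-flat manifold $Z_\beta$ with the following properties.
\begin{itemize}
\item[(i)] The field $\p_\theta$ vanishes over the intervals $\rho=0$, $|z-j|\le\beta/2$, and $\p_\varphi$ vanishes over the complementary intervals. Inside the intervals, $\rho$ is a smooth polar radius. Near an end point $z_0$, the radii $x,y$ given by $(x+iy)^2=2(z-z_0+i\rho)$ and the two angles are smooth bipolar coordinates on $\R^2\times\R^2$.
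\item[(ii)] Put $\kappa=1-\beta+\beta^2$ and $r=\rho^\kappa/\kappa$. Up to an error that decays with all derivatives faster than every power of $r$, the metric equals the Kasner metric
\[
dr^2+c_1^2r^{2p_1}dz^2+c_2^2r^{2p_2}d\theta^2+c_3^2r^{2p_3}d\varphi^2,\qquad p=\kappa^{-1}(\beta^2-\beta,\ \beta,\ 1-\beta).
\]
\end{itemize}
The metrics and the constants $c_i(\beta)>0$ depend continuously on $\beta$, and the estimates are locally uniform in $\beta$.
\end{lemma}

The constants $b,b'$ serve to remove the two cone angles. We call $\{\rho=0\}$ the {\it axes}. The group $T^2\times\Z$ acts on $Z_\beta$ by the rotations and by $z\mapsto z+1$. We shall work near $\beta_0=2-\sqrt3$, where the exponents are
\[
p^0=\Big(\frac{1-\sqrt3}3,\ \frac13,\ \frac{1+\sqrt3}3\Big)\approx(-0.244,\ 0.333,\ 0.911).
\]
For this triple, $q^0$ is $p^0$ in reverse order. We write $Z=Z_{\beta_0}$.

\section{Approximate solutions on connected sums of $S^2\times S^2$}

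We fix $\ell\ge1$ and let $Q$ be a large integer. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $Q$. The Kasner triples $p$ near $p^0$ are parametrized by $p_2$. For each of them there are unique $\beta_-,\beta_+$ near $\beta_0$ whose exponents are $(p_1,p_2,p_3)$ and $(q_3,q_2,q_1)$, respectively. For $\ep_\pm>0$ we set
\begin{align*}
(A_-,B_-,C_-)&=\big(c_1(\beta_-)\ep_-^{1-p_1},\ c_2(\beta_-)\ep_-^{1-p_2},\ c_3(\beta_-)\ep_-^{1-p_3}\big),\\
(A_+,B_+,C_+)&=\big(c_1(\beta_+)\ep_+^{1-q_3},\ c_2(\beta_+)\ep_+^{1-q_2},\ c_3(\beta_+)\ep_+^{1-q_1}\big).
\end{align*}

\begin{lemma}
For all large $Q$ one can choose $p$ and $\ep_\pm$ so that
\[
B_-=B_+=:B,\qquad C_+=Q\ell A_-,\qquad C_-=QA_+ .
\]
Moreover, $\ep:=(BC_-C_+/Q)^{1/2}$ tends to zero, the ratios $\ep_\pm/\ep$ have positive limits, and $p=p^0+O(1/|\log\ep|)$.
\end{lemma}

\begin{proof}
With $L_\pm=-\log\ep_\pm$, the last two equations read
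\[
(1-p_1)L_--(1-q_1)L_+=\log Q+O(1),\qquad(1-q_3)L_+-(1-p_3)L_-=\log Q+O(1),
\]
where the terms $O(1)$ are continuous functions of $p_2$. They determine $L_\pm\asymp\log Q$. Their difference is $(1+p_2)L_--(1+q_2)L_+=O(1)$, and therefore
\[
\log(B_+/B_-)=(1-p_2)L_--(1-q_2)L_++O(1)=-\tfrac32\big(p_2-\tfrac13\big)(L_-+L_+)+O(1).
\]
This vanishes for some $p_2=\frac13+O(1/\log Q)$. The remaining assertions follow from $\ep^2=\ell A_-BC_-=A_+BC_+$ and $A_\pm BC_\pm=(c_1c_2c_3)(\beta_\pm)\,\ep_\pm^2$.
\end{proof}

In particular, $t^{p_i}\asymp t^{p_i^0}$ for $\ep\lesssim t\le1$. We now define vectors in $\R^3$ by
\[
\theta_-=B\p_2,\quad\varphi_-=C_-\p_3,\quad\varphi_+=C_+\p_1,\quad
\tau=A_+\p_3-\ell A_-\p_1,\quad\theta_+=\theta_-+\tau .
\]
Since $\varphi_--\varphi_+=Q\tau$, the triples $(\theta_-,\varphi_-,\tau)$ and $(\theta_+,\varphi_+,\tau)$ are bases of one and the same lattice $\Gamma$. Its covolume is $\ep^2$.

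Near $r=0$ we identify $(0,1)\times\R^3$ with the universal cover of the complement of the axes in $Z_{\beta_-}$. For this we take $r/\ep_-$ as the radial function of Lemma 1.2 and write
\[
x=z_-A_-\p_1+\theta\,\theta_-+\varphi\,\varphi_- .
\]
Near $r=1$ we use in the same way $Z_{\beta_+}$, the radial function $(1-r)/\ep_+$, and
\[
x=z_+A_+\p_3+\theta\,\theta_++\varphi\,\varphi_+ .
\]
The linear functions $z_\pm$ satisfy $z_-(\tau)=-\ell$ and $z_+(\tau)=1$, so $\tau$ acts freely and isometrically on both spaces. Adding the axes to $(0,1)\times\R^3/\Gamma$, we obtain a closed 4-manifold $M$. The group
\[
H=\{x\in\R^3:\ z_-(x),z_+(x)\in\Z\}
\]
acts on $M$ through the compact group $H/\Gamma$. It contains $A_-\p_1$, $A_+\p_3$, and the line spanned by $Q\theta_-+\varphi_-=Q\theta_++\varphi_+$. We shall also need the linear form
\[
\xi=\frac{dx_1}{2C_+}+\frac{dx_2}{2B}+\frac{dx_3}{2C_-},\qquad \xi(\theta_\pm)=\xi(\varphi_\pm)=\tfrac12,\quad\xi(\tau)=0 .
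\]

\begin{lemma}
$M$ is diffeomorphic to $\#\ell(S^2\times S^2)$. Relative to the coordinate frame, its spin structure is given by the character $e^{2\pi i\xi}$ of $\Gamma$.
\end{lemma}

\begin{proof}
The meridians $\theta_\pm,\varphi_\pm$ of the axes generate $\Gamma$, so $M$ is simply connected. The character equals $-1$ on every meridian, so the spin structure it defines extends over the axes. The circle in $H/\Gamma$ has exactly $2\ell+2$ fixed points, whence $\chi(M)=2\ell+2$. By Fintushel's theorem [7] and the Poincar\'e conjecture, a closed simply connected 4-manifold with a non-trivial smooth circle action is a connected sum of copies of $S^4$, $\pm\C P^2$ and $S^2\times S^2$. As $M$ is spin, the claim follows.
\end{proof}

We define an $H$-invariant metric $g_0$ on $M$ as follows. For $\min(r,1-r)\ge2\ep^{1/2}$ it equals $g_*$. For $\min(r,1-r)\le\ep^{1/2}$ it equals $\ep_\pm^2$ times the metric of $Z_{\beta_\pm}$. In between we interpolate with a cut-off function on the scale $\ep^{1/2}$.

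Let $\vartheta$ be a smooth non-decreasing function with $\vartheta(t)=1$ for $t\le1$ and $\vartheta(t)=t$ for $t\ge2$. We use the weight
\[
w=\ep_-\ep_+\,\vartheta(r/\ep_-)\,\vartheta((1-r)/\ep_+).
\]
After lifting to $(0,1)\times\R^3$ or to $Z_{\beta_\pm}$, the metric $w(y)^{-2}g_0$ has uniformly bounded geometry on a ball of fixed radius about any point $y$. We let $\|h\|_{j,\alpha}$ be the supremum over $y$ of the $C^{j,\alpha}$-norm of $w(y)^{-2}h$ on this ball. Thus $\|h\|_0\asymp\sup|h|_{g_0}$. The H\"older exponent is $\alpha=1/100$ throughout.

Fix a large number $R_0$. The {\it neck} is $N=\{v\ge R_0\ep\}$, and $w=v$ there. Let $\chi$ be a cut-off function of $v/\ep$ which equals 1 on $N$ and 0 for $v\le R_0\ep/2$. A bar denotes the average over $\R^3/\Gamma$.

\begin{lemma}
On $N$, with all derivatives on the scale $w$, we have
\begin{equation}\label{close}
g_0-g_*=O\big((\ep/w)^{1/2}\big).
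\end{equation}
Every $H$-invariant function $f$ satisfies, on each slice of $N$,
\begin{equation}\label{poinc}
|f-\bar f|\lesssim\ep\,(\ep/w)^{1/5}\sup|df| .
\end{equation}
Finally, $\|w^2(G(g_0)-\chi\cT(g_0))\|_{0,\alpha}\lesssim\ep^{1/4}$.
\end{lemma}

\begin{proof}
We have $A_\pm\asymp\ep^{1-p_1^0}$, $B\asymp\ep^{2/3}$, $a_2\asymp w^{1/3}$ and $a_1,a_3\lesssim w^{p_1^0}$. In the region $w\lesssim\ep^{1/2}$ there are three errors. The first is the rapidly decaying error of Lemma 1.2. The second is the difference $O(w)$ between $g_*$ and its Kasner limit. The third comes from $\theta_+=B\p_2+\tau$, and its size is $|\tau|/(Ba_2)\lesssim(\ep/w)^{1/\sqrt3}$. This proves \eqref{close}.

An $H$-invariant function on a slice depends only on $(z_-,z_+)$ modulo $\Z^2$. A period cell is spanned by $A_-\p_1$ and $A_+\p_3$, and its diameter is $O(\ep^{1-p_1^0}w^{p_1^0})$. Since $p_1^0<-\frac15$, this proves \eqref{poinc}.

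The tensor $w^2(G-\chi\cT)(g_0)$ vanishes where $g_0=g_*$. It is $O(w)$ where $g_0$ is Ricci-flat, and by \eqref{close} it is $O(\ep^{1/4})$ in the interpolation region.
\end{proof}

We shall repeatedly pass to {\it cap limits}. This means that we lift a region $r\lesssim\ep$ or $1-r\lesssim\ep$ to $Z_{\beta_\pm}$, rescale the metric by $\ep_\pm^{-2}$, and let $Q\to\infty$ along a subsequence. The limit is $Z$, with the weight $w=\vartheta(r)$. The circles generated by $Q\p_\theta+\p_\varphi$ become dense in $T^2$. Hence locally uniform limits of $H$-invariant tensors are $T^2\times\Z$-invariant.

\section{Infinitesimal deformations of the periodic Schwarzschild space}

We use a weighted divergence gauge. For a symmetric 2-tensor $h$ on $(M,g_0)$ we put
\[
Y(h)=w^2\,\delta(h/w),\qquad \cL h=G'h-\chi\cT'h+w^{-1}\delta^*Y(h),
\]
where $G'$ and $\cT'$ are the linearizations. The same formula with $\chi=1$ and $w=v$ defines an operator $\cL_*$ for $g_*$. With $\chi=0$ it defines an operator $\cL_Z$ on $Z$.

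Consider $g_*$, or the Kasner metric on the end of $Z$, with its orthonormal frame $e_0=\p_r,e_1,e_2,e_3$ along the coordinate directions. We write
\[
\bar h(e_0,e_0)=2n,\qquad\bar h(e_0,e_i)=b_i,\qquad\bar h(e_i,e_j)=2u_{ij},
\]
and $u=(u_{11},u_{22},u_{33})$, $\sigma=\mathbf 1\cdot u$. A dot denotes the derivative $w\,d/dr$. In both cases $J$ is a constant multiple of $w$, and one finds
\begin{equation}\label{gauge}
Y(\bar h)(e_0)=-2(\dot n-P\cdot u),\qquad Y(\bar h)(e_i)=-(\dot b_i+P_ib_i).
\end{equation}
For the Kasner metric, $P$ is to be read as $p$.

\begin{lemma}
Let $h$ be a $T^2\times\Z$-invariant solution of $\cL_Zh=0$ such that $w^j|\nabla^jh|$ is bounded for $j\le2$. Suppose that, as $r\to\infty$, the function $n$ converges and
\[
h-\bar h,\quad Y(h),\quad b_i,\quad u_{ij}\ (i\ne j),\quad p\cdot u\quad\longrightarrow\quad0 .
\]
Then $n\to0$ and $\nu\cdot u\to0$. If moreover $\sigma\to0$, then $h=0$.
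\end{lemma}

\begin{proof}
All integrals are taken on $Z/\Z$, where the level sets of $r$ have area $\asymp r$. By the Bianchi identity, $\delta(w^{-1}\delta^*Y)=0$. We multiply by $Y$ and integrate over $\{r\le R\}$. The boundary term is $O(1/R)$, so $\delta^*Y=0$. Then $\int w^{-2}|Y|^2=\int\langle\delta(h/w),Y\rangle$ is a pure boundary term, and this tends to zero. Hence
\[
\delta(h/w)=0,\qquad Ric'(h)=0 .
\]
The reflections $\theta\mapsto-\theta$ and $\varphi\mapsto-\varphi$ split $h$ into four parts, each of which satisfies the hypotheses. We treat them separately.

\smallskip
{\it (a) The parts that are odd under exactly one reflection.} By symmetry we may assume $h=2|\p_\theta|^2d\theta\cdot\omega$, where $\omega$ is a 1-form on the $(\rho,z)$-half-plane. For any $T^2$-invariant metric, the twist $*(\p_\theta^\flat\wedge\p_\varphi^\flat\wedge d\p_\theta^\flat)$ vanishes on the axes, and its differential is linear in the Ricci tensor (see [23, Section 7.1]). Its variation is therefore zero, which means that $\omega=df$.

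We have $|df|\lesssim1/|\p_\theta|$, and the $z$-circles have length $\asymp r^{p_1}$. So the oscillation of $f$ over one period is $O(r^{p_1}/|\p_\theta|)$ and tends to zero. In particular, $f$ is periodic. Thus $h=2\delta^*(f\p_\theta)$ off the axes, and $f\p_\theta$ is bounded near the axes. It follows that
\[
\int_{r\le R}w^{-1}|h|^2=2\int_{r=R}w^{-1}f\,h(\p_\theta,\mathbf n),
\]
where $\mathbf n$ is the unit normal. The form $w^{-1}h(\p_\theta,\cdot)$ is coclosed, so we may subtract a constant from $f$ on the right. The right-hand side is then $O(R^{p_1})$, and $h=0$.

\smallskip
{\it (b) The part that is odd under both reflections.} Here $h=2f|\p_\theta||\p_\varphi|\,d\theta\,d\varphi$, where $f$ is bounded and tends to zero at infinity. The Ricci endomorphism along the orbits is $-\frac12\mathrm{div}(k^{-1}dk)$, where $k$ is the Gram matrix of $\p_\theta,\p_\varphi$. Its linearization gives
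\[
\mathrm{div}\,df=\big|d\log(|\p_\theta|/|\p_\varphi|)\big|^2f .
\]
Thus $f^2+t\log\rho$ is subharmonic off the axes for every $t>0$. The maximum principle and $t\to0$ yield $f=0$.

\smallskip
{\it (c) The even part.} Let $u_\theta,u_\varphi$ be the variations of $\log|\p_\theta|$ and $\log|\p_\varphi|$ in the direction $h$. The function $\rho$ is a constant multiple of $|\p_\theta||\p_\varphi|$, so its variation is $\rho_1=\rho(u_\theta+u_\varphi)$. On the half-plane we have $dz=*d\rho$. Since $Ric'(h)=0$, the variation of $*d\rho$ is closed, and we write it as $dz_1$.

We have $|du_\theta|\lesssim|\nabla h|+|h||\nabla\p_\theta|/|\p_\theta|$, and similarly for $u_\varphi$. By Lemma 1.2, $|\p_\theta|+|\p_\varphi|\lesssim|d\rho|$ on compact sets, and $|d\rho|\asymp\rho/r$ at infinity. Hence $|d\rho_1|+|dz_1|\lesssim|d\rho|$. In other words, $\rho_1$ and $z_1$ are globally Lipschitz in $(\rho,z)$.

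The tensor $2cg$ has $(\rho_1,z_1)=2c(\rho,z)$. We choose the constant $c$ so that the function $z_1$ belonging to $h-2cg$ is periodic, and from now on $\rho_1,z_1$ refer to this tensor. Put $V=\rho_1\p_\rho+z_1\p_z$. Then $h-2cg-L_Vg$ changes neither $\rho$ nor the conformal structure of the half-plane. It is therefore a variation $(U_1,\gamma_1)$ of the ansatz \eqref{weyl}, and
\[
U_1=u_\theta-c-U_\rho\rho_1-U_zz_1
\]
is harmonic off the axis of $\R^3$.

By \eqref{Uder}, $U_1$ is bounded at infinity. With $k_\pm=z_1(0,\pm\beta/2)$, the function $U_1+k_+\cG_+-k_-\cG_-$ is bounded near the axis. It extends to a harmonic function on $\R^3$ of at most logarithmic growth, so it is constant. This forces $k_+=k_-$. After subtracting a constant from $z_1$, we have $k_\pm=0$. Now $V$ is bounded near the axes and $U_1$ is constant. By the equations for $\gamma$, the function $\gamma_1$ is constant too.

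For every smooth invariant metric, $|d|\p_\theta||^2$ and $|d|\p_\varphi||^2$ equal $4\pi^2$ on the respective axes. These values are changed neither by $h-2cg$ nor by $V$, which is tangent to the axes. Their logarithmic variations under $(U_1,\gamma_1)$ are $4U_1-2\gamma_1$ and $-2\gamma_1$. Hence $U_1=\gamma_1=0$, and
\[
h=2cg+L_Vg\qquad\text{off the axes.}
\]

The Lipschitz bounds give $|V|\lesssim r$ and $|V-\bar V|\lesssim r^{p_1}$ at infinity. With $f=dr(\bar V)$ we obtain, up to rapidly decaying errors,
\[
u=c\,\mathbf 1+(f/r)\,p,\qquad n=c+df/dr .
\]
Thus $\nu\cdot u\to0$. The hypothesis $p\cdot u\to0$ gives $f/r\to-c$. As $n$ converges, it follows that $n\to0$. Moreover, $\sigma\to2c$.

Suppose finally that $c=0$. Since $Y(h)=0$, formula \eqref{gauge} gives
\[
\frac{df}{dr}=n,\qquad\frac{dn}{dr}=\frac f{r^2},\qquad\frac{d}{dr}(r^{p_1}b_1)=0
\]
up to rapidly decaying errors. The homogeneous solutions are $f=r^{(1\pm\sqrt5)/2}$ and $b_1=r^{-p_1}$. But $f=O(r)$ and $b_1$ is bounded. So $f\to0$, and $b_1$ decays rapidly. Consequently
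\[
\int_{r\le R}w^{-1}|h|^2=2\int_{r=R}w^{-1}h(V,\mathbf n)\lesssim|nf|+R|b_1|+R^{p_1}\longrightarrow0 ,
\]
and $h=0$.
\end{proof}

\section{An estimate for the linearized equation}

Along the neck we shall use a standard criterion for exponential dichotomy (compare [6]).

\begin{lemma}
Let $I$ be a compact interval of length at least 1, and let $X:I\to\R^2$ satisfy $\dot X=A(t)X+f$, with $|X|$ and $|A|$ bounded. Suppose there is a fixed quadratic form whose derivative along $\dot X=AX$ is uniformly positive definite. If $a>0$ is small enough, then $|f|\lesssim e^{-a\,\mathrm{dist}(t,\p I)}$ implies $|X|\lesssim e^{-a\,\mathrm{dist}(t,\p I)}$. The constants do not depend on $I$.
\end{lemma}

\begin{proof}
The quadratic form $\mathfrak q$ satisfies $|X|^2\le C\frac d{dt}\mathfrak q(X)+C'|f|^2$. We multiply by $e^{-4a|t-t_0|}$ and integrate by parts. For small $a$ this gives
\[
\int_Ie^{-4a|t-t_0|}|X|^2dt\lesssim e^{-2a\,\mathrm{dist}(t_0,\p I)} .
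\]
The differential equation turns this into the pointwise bound at $t_0$.
\end{proof}

\begin{theorem}
For large $Q$, the operator $\cL$ is invertible on $H$-invariant tensors, and
\[
\|h\|_{2,\alpha}\le\ep^{-1/20}\,\|w^2\cL h\|_{0,\alpha}.
\]
\end{theorem}

\begin{proof}
The principal part $G'+\delta^*\delta$ of $\cL$ is elliptic and has a symmetric symbol. So $\cL$ has index zero on invariant tensors, and it suffices to prove the estimate. Suppose that $\|h\|_{2,\alpha}=1$ and $\|w^2\cL h\|_{0,\alpha}\le\ep^{1/20}$ along a sequence $Q\to\infty$. We show that $\sup|h|\to0$ along a subsequence. This contradicts the Schauder estimate.

On $N$ we use the variable $t=\log(r/(1-r))$, so that the dot is $d/dt$. It ranges over an interval $I$, and $\ep/w\asymp e^{-\mathrm{dist}(t,\p I)}$. Fix a small $a>0$ and put $E=e^{-a\,\mathrm{dist}(t,\p I)}$. The operator $\cL_*$ commutes with averaging. Hence Lemma 2.3 gives
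\[
h-\bar h=O(E),\qquad w\nabla(h-\bar h)=O(E),\qquad F:=v^2\cL_*\bar h=O(E).
\]
Write $y=Y(\bar h)(e_0)$ and $Y_i=Y(\bar h)(e_i)$. The non-zero components of $v\,\delta^*Y(\bar h)$ are $\dot y$ in position $(0,0)$, $P_iy$ in position $(i,i)$, and $\frac12(\dot Y_i-P_iY_i)$ in position $(0,i)$.

\smallskip
{\it Step 1: The off-diagonal components and the gauge.} By Lemma 1.1 and \eqref{gauge}, the off-diagonal components of $F$ yield
\[
\ddot b_i-\big(P_i^2+\tfrac23v\big)b_i=O(E),\qquad\ddot u_{ij}-(p_i-p_j)^2u_{ij}=O(E)\quad(i\ne j).
\]
The coefficients have positive lower bounds. Lemma 4.1, with the forms $b_i\dot b_i$ and $u_{ij}\dot u_{ij}$, shows that these functions and their derivatives are $O(E)$.

The tensor $\cE'\bar h$ is divergence-free by Lemma 1.1. With $y_1=\dot y-F_{00}$, this says that
\[
\dot y=y_1+O(E),\qquad\dot y_1=(1-2r)y_1+|P|^2y+O(E).
\]
Along the homogeneous system, the derivative of $yy_1$ is $y_1^2+(1-2r)yy_1+|P|^2y^2$. This is uniformly positive definite, since $|P|^2\ge\frac23$. Hence $y,\dot y=O(E)$.

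\smallskip
{\it Step 2: The diagonal components.} We now have $v^2\cE'\bar h=O(E)$. The variation of the diagonal of $P$ is the vector
\[
m=\dot u+(\sigma-n)P .
\]
From \eqref{dust} and \eqref{gauge} we obtain, up to errors $O(E)$,
\begin{equation}\label{lin}
\dot m=-\tfrac23vn\,\mathbf 1,\qquad(\mathbf 1\cdot P)(\mathbf 1\cdot m)-P\cdot m=-\tfrac43v\sigma,\qquad\dot n=P\cdot u .
\end{equation}
Since $\nu\cdot P=\nu\cdot\mathbf 1=0$, it follows that
\begin{equation}\label{affine}
\nu\cdot\ddot u=O(E)\qquad\text{on all of }I .
\end{equation}

Let $I_\pm=I\cap\{\pm t\ge0\}$ and $E_\pm=e^{-a\,\mathrm{dist}(t,\p I_\pm)}$. On $I_-$, the quantities $E$, $v$ and $P-p$ are $O(E_-)$. Put $f_1=p\cdot u$ and $f_2=\sigma-n-p\cdot m$. Up to $O(E_-)$, the system \eqref{lin} gives $\dot m=0$ and $\mathbf 1\cdot m=p\cdot m$, and then
\[
\dot n=f_1,\qquad\dot\sigma=-f_2,\qquad\dot f_1=-f_2,\qquad\dot f_2=-f_1-f_2 .
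\]
Lemma 4.1 applies with the form $-f_1f_2$. Arguing in the same way on $I_+$, we find
\begin{equation}\label{slow}
p\cdot u,\ \dot n,\ \dot\sigma=O(E_-)\ \text{ on }I_-,\qquad q\cdot u,\ \dot n,\ \dot\sigma=O(E_+)\ \text{ on }I_+ .
\end{equation}

\smallskip
{\it Step 3: The three limits.} After passing to a subsequence, $h$ has cap limits $h^\pm$, and $\bar h$ converges on compact subsets of $0<r<1$ to a diagonal tensor $h^0$. By Steps 1 and 2, the tensors $h^\pm$ satisfy the hypotheses of Lemma 3.1. So their components $n$ and $\nu\cdot u$ tend to zero at infinity.

By \eqref{affine}, on $\{\mathrm{dist}(t,\p I)\ge R\}$ the function $\nu\cdot u$ differs by $O(e^{-aR})$ from the affine function with the same boundary values. Its supremum over this set therefore tends to zero if first $Q\to\infty$ and then $R\to\infty$. By \eqref{slow}, the functions $n$ and $\sigma$ vary by $O(e^{-aR})$ on $\{t\in I_\pm:\mathrm{dist}(t,\p I_\pm)\ge R\}$. Consequently $h^0$ is a bounded exact solution of \eqref{lin} with
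\[
\nu\cdot u\equiv0,\qquad n,\ p\cdot u\to0\ \text{ as }r\to0,\qquad n,\ q\cdot u\to0\ \text{ as }r\to1 .
\]

We claim that $h^0=0$. For $n=0$, the first two equations of \eqref{lin} have a 5-dimensional space of solutions $u$. It comes from varying the parameters in Lemma 1.1, and is spanned by the constants of trace zero together with $p/r$, $q/(1-r)$ and $t\nu$. Only the constants are bounded. For general $n$, put $f(r)=\int_0^rn\,dr$. The vector field $f\p_r$, combined with a shift of $r_1$ by $f(1)$, gives a bounded particular solution. Thus
\[
u=k+\frac{f(r)}r\,p+\frac{f(1)-f(r)}{1-r}\,q
\]
with a constant vector $k$ orthogonal to $\mathbf 1$ and to $\nu$. The conditions at the two ends read
\[
p\cdot k-\tfrac13f(1)=0,\qquad-p\cdot k-\tfrac13f(1)=0 .
\]
So $k=0$ and $f(1)=0$. The last equation of \eqref{lin} becomes $d^2f/dr^2=|P|^2v^{-2}f$. As $f(0)=f(1)=0$, the maximum principle gives $f=0$. Hence $h^0=0$.

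Since $\sigma$ is almost constant along $I_\pm$, it now tends to zero at infinity for $h^\pm$. Lemma 3.1 gives $h^\pm=0$. Thus $h\to0$ off $N$, and also within any fixed distance $R$ of $\p I_\pm$. In the remaining region, $h$ is controlled by $h-\bar h$, the off-diagonal components, $n$, $\sigma$, $\nu\cdot u$, and $p\cdot u$ or $q\cdot u$. We have shown that all of these are uniformly small if first $Q\to\infty$ and then $R\to\infty$. Therefore $\sup|h|\to0$.
\end{proof}

\section{Eigenspinors of high frequency}

The complete manifold $Z/\Z$ has finitely many spin structures. For each of them the Dirac operator has at most countably many $L^2$-eigenvalues. We fix a number $c>0$ such that neither of the numbers
\[
c_\pm=c\,\lim_{Q\to\infty}\ep_\pm/\ep
\]
is such an eigenvalue. This excludes only countably many $c$. From now on, constants may also depend on $c$.

We consider the metrics $g=g_0+h$ with $h$ in the set
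\[
\cB=\{h\ H\text{-invariant}:\ \|h\|_{2,\alpha}\le\ep^{1/10}\}.
\]
With the topology of $C^{2,\alpha/2}$, this set is compact and convex. The spinor bundles of different metrics are identified as in [4].

\begin{definition}
A spinor field is {\it of type $\xi$} if, in the orthonormalized coordinate frame,
\[
\psi(r,x+y)=e^{2\pi i\xi(y)}\psi(r,x)\qquad\text{for all }y\in H .
\]
A triple $(h,\lambda,\psi)$ is {\it admissible} if $h\in\cB$, $|\ep\lambda-c|\le\ep^{1/20}$, and $\psi\not\equiv0$ is a spinor of type $\xi$ with $D_g\psi=\lambda\psi$.
\end{definition}

By Lemma 2.2, the type condition is compatible with the spin structure. It is preserved by $D_g$, and it implies that $T_\psi$ is $H$-invariant.

We first describe admissible spinors on the neck. In this description, $J$, $s$ and $e_0=\p_s$ refer to the homogeneous metric $\bar g$. Let $x(r)$ be a normal geodesic of $\bar g$. We use the homogeneous frame which is parallel along the normal geodesics and which, at $r=\frac12$, is obtained by orthonormalizing $\p_1,\p_2,\p_3,\p_r$.

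Let $\mu$ be the vector tangent to the slices that is dual to $2\pi\xi$. Since $C_\pm\asymp\ep^{1-p_3^0}$ and $a_1,a_3\gtrsim w^{p_3^0}$, we have
\[
|\mu|+w|\nabla_{e_0}\mu|\lesssim\ep^{-1}(\ep/w)^{1/3}.
\]
We fix $R_1\ge2R_0$ so large that $|\mu|\le\lambda/2$ on $N_1=\{v\ge R_1\ep\}=\{r_-\le r\le r_+\}$. Then we define
\[
\Theta(r)=\int_{1/2}^r\sqrt{\lambda^2-|\mu|^2}\,ds,\qquad\Phi(h,\lambda)=\Theta(r_+)-\Theta(r_-),\qquad K(t)=\sup_{w\ge t}\,w^{1/2}|\psi| .
\]

\begin{lemma}
For every admissible triple there is a vector $\zeta\in\C^4$ such that, on $N_1$,
\[
\big|\psi-e^{2\pi i\xi(x-x(r))}J^{-1/2}e^{-\Theta e_0}\zeta\big|+\ep\,\big|\nabla\psi+\lambda\,ds\otimes e_0\cdot\psi\big|
\lesssim(\ep/w)^{1/5}\,w^{-1/2}K(w/2).
\]
\end{lemma}

\begin{proof}
Abbreviate $K=K(w/2)$. Elliptic estimates on balls of radius $\ep$ give $\ep^j|\nabla^j\psi|\lesssim w^{-1/2}K$ for $j\le2$. Applying \eqref{poinc} to $g$ and to its first derivatives, we get $|g-\bar g|\lesssim(\ep/w)^2$ and $|\nabla(g-\bar g)|\lesssim\ep/w^2$. Hence
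\[
|(D_{\bar g}-\lambda)\psi|\lesssim\ep w^{-2}\,w^{-1/2}K .
\]
Let $\psi_0=e^{2\pi i\xi}\,\overline{e^{-2\pi i\xi}\psi}$ be the Fourier component of frequency $\xi$, the bar again denoting the average. It satisfies the same inequality, since $\bar g$ is homogeneous. We apply \eqref{poinc} to the components of $e^{-2\pi i\xi}\psi$ and $e^{-2\pi i\xi}\nabla\psi$, and find
\[
|\psi-\psi_0|+\ep|\nabla(\psi-\psi_0)|\lesssim(\ep/w)^{1/5}w^{-1/2}K .
\]
It remains to study $\psi_0$.

Write $\psi_0=e^{2\pi i\xi(x-x(r))}J^{-1/2}\Psi(r)$. The hypersurface formula for the Dirac operator gives
\begin{equation}\label{ode}
\frac{d\Psi}{ds}=-e_0\cdot(\lambda-i\mu)\cdot\Psi+O(\ep w^{-2}K).
\end{equation}
Put $k=\sqrt{\lambda^2-|\mu|^2}$ and $\mathcal R=1+i\mu/(\lambda+k)$. The Clifford relations imply $e_0(\lambda-i\mu)\mathcal R=k\,\mathcal R\,e_0$. Therefore
\[
\Big|\frac d{ds}\big(e^{\Theta e_0}\mathcal R^{-1}\Psi\big)\Big|\lesssim\Big(\Big|\frac{d\mathcal R}{ds}\Big|+\frac{\ep}{w^2}\Big)K\lesssim\frac{(\ep/w)^{1/3}}{w}\,K .
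\]
We integrate from $r=\frac12$ and use $\mathcal R=1+O((\ep/w)^{1/3})$. With $\zeta=(\mathcal R^{-1}\Psi)(\frac12)$, this yields $\Psi=e^{-\Theta e_0}\zeta+O((\ep/w)^{1/3}K)$. The assertion on $\nabla\psi$ follows from \eqref{ode}, because the tangential derivatives of $\psi_0$ are $O((|\mu|+1/w)|\psi_0|)$.
\end{proof}

We call an admissible triple {\it normalized} if $\lambda\int_{r=1/2}|\psi|^2=\frac83\ep^2$. The next result says that normalized eigenspinors behave like dust.

\begin{theorem}
For large $Q$, all admissible triples satisfy $K(0)\lesssim|\zeta|$. For normalized triples we have, uniformly,
\[
\big\|w^2\big(\tfrac14T_\psi+\chi\cT(g)\big)\big\|_{0,\alpha}\lesssim\ep^{1/6},\qquad\lambda\int_M|\psi|^2=\big(\tfrac83+o(1)\big)\ep^2 .
\]
\end{theorem}

\begin{proof}
Suppose that $K(0)=1$ and $\zeta\to0$ along a sequence $Q\to\infty$. By Lemma 5.1, the function $K_\infty(t)=\limsup K(t\ep)$ satisfies $K_\infty(2t)\lesssim t^{-1/5}K_\infty(t)$ for $t\ge R_1$. So it decays faster than every power of $t$. In particular, the supremum $K(0)$ is attained where $w\lesssim\ep$.

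Thus $\ep^{1/2}\psi$ has a non-zero cap limit, which decays rapidly and has the eigenvalue $c_-$ or $c_+$. Since $\xi(A_-\p_1)$ and $\xi(A_+\p_3)$ are $O(1/Q)$, the limit descends to $Z/\Z$. This contradicts the choice of $c$, and the first assertion is proved.

Now let the triple be normalized. Then $\lambda|\zeta|^2=\frac83+O(\ep^{1/5})$ and $K(0)^2\lesssim\ep$. We have $(e_i\cdot e_0\cdot\psi,\psi)=0$ for $i\ne0$. Hence Lemma 5.1 gives, on $N_1$,
\[
\tfrac14T_\psi=\frac{\lambda|\zeta|^2}{2J}\,ds\otimes ds+O\big((\ep/w)^{1/5}w^{-1}\big)=-\cT(g)+O\big((\ep/w)^{1/5}w^{-1}\big).
\]
On all of $M$, elliptic estimates give $|T_\psi|\lesssim1/w$ and $|\nabla T_\psi|\lesssim1/(\ep w)$. Off $N_1$ we have $w\lesssim\ep$. So the tensor $w^2(\frac14T_\psi+\chi\cT(g))$ is $O(\ep^{1/5})$ in the norm $\|\cdot\|_0$, and it is $O(\ep^{-1})$ in the norm $\|\cdot\|_1$. Interpolation gives the exponent $(1-\alpha)/5-\alpha>\frac16$.

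For the last assertion we integrate Lemma 5.1 over $N_1$. The length of $N_1$ tends to 1, the covolume of $\Gamma$ is $\ep^2$, and the complement of $N_1$ contributes $O(\ep^3)$.
\end{proof}

The two ends reflect the wave without loss. This leads to a quantization rule which holds uniformly on $\cB$.

\begin{lemma}
There is a set $\Sigma\subset S^1$ of at most two points such that the distance from $e^{-2i\Phi(h,\lambda)}$ to $\Sigma$ tends to zero as $Q\to\infty$, uniformly over all admissible triples.
\end{lemma}

\begin{proof}
Take any sequence of admissible triples with $Q\to\infty$ and $|\zeta|=1$. Put $\zeta_\pm=e^{-\Theta(r_\pm)e_0}\zeta$, so that
\begin{equation}\label{transfer}
\zeta_+=e^{-\Phi e_0}\zeta_- .
\end{equation}
We pass to a subsequence along which $\zeta_\pm$ and $e^{i\Phi}$ converge, and keep the same letters for the limits. By Theorem 5.2, we may also assume that $\ep^{1/2}\psi$ has cap limits $\psi_\pm$ on $Z/\Z$, with $D\psi_\pm=c_\pm\psi_\pm$.

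We integrate \eqref{close} and the bound on $h$ against $dr/w$. This shows that our parallel frame differs from the frame $(e_i)$ of $g_*$ by $O(\ep^{1/20}+(\ep/w)^{1/2})$. In the Kasner frame of $Z$, Lemma 5.1 therefore gives
\[
r^{1/2}\psi_\pm=\mathrm{const}\cdot e^{i\omega_\pm(r)}e^{\pi i(\theta+\varphi)}e^{-\Theta_\pm(r)e_0}\zeta_\pm+o(1)\qquad(r\to\infty).
\]
Here the constant is positive, $\omega_\pm$ is real, and $\Theta_\pm$ is the limit of $\Theta-\Theta(r_\pm)$. The functions $\Theta_\pm$ do not depend on the chosen sequence. Indeed, $\ep_\pm\lambda$ tends to $c_\pm$, the form $\xi$ tends to $\frac12(d\theta+d\varphi)$, and the rescaled metric $\bar g$ tends to the averaged metric of $Z$.

Let $\psi_\pm',\zeta_\pm'$ arise from a second sequence, possibly the same one. The current $X\mapsto\langle X\cdot\psi_\pm,\psi'_\pm\rangle$ is divergence-free, so its flux through the level sets of $r$ is zero. Letting $r\to\infty$, we obtain $\langle e_0\zeta_\pm,\zeta_\pm'\rangle=0$.

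Split $\C^4=V^\uparrow\oplus V^\downarrow$ into the two planes on which $e_0=i$ and $e_0=-i$. By what we have just shown, the two components have equal length on the span of all possible limits $\zeta_-$. This span thus lies in the graph of an isometry $\mathcal U_-:V^\uparrow\to V^\downarrow$. In the same way we obtain $\mathcal U_+$. By \eqref{transfer}, the limit of $e^{-2i\Phi}$ is an eigenvalue of $\mathcal U_+^{-1}\mathcal U_-$. We take for $\Sigma$ the spectrum of this unitary $2\times2$ matrix.
\end{proof}

\begin{corollary}
For large $Q$ there is a complex vector bundle $\mathcal V\to\cB$ of finite positive rank with the following property. Each fibre $\mathcal V_h$ is a sum of eigenspaces of $D_{g_0+h}$ on spinors of type $\xi$, and their eigenvalues satisfy $|\ep\lambda-c|\le\ep^{1/20}$.
\end{corollary}

\begin{proof}
Let $f\not\equiv0$ be a fixed function supported in $(\frac14,\frac34)$. For $g_0$, the test spinor $\psi=f(r)e^{2\pi i\xi}e^{-(c/\ep)re_0}\zeta$ satisfies $\|(D-c/\ep)\psi\|_{L^2}\lesssim\ep^{-2/3}\|\psi\|_{L^2}$. So there is an eigenvalue $\lambda_0$ on spinors of type $\xi$ with $\ep\lambda_0=c+O(\ep^{1/3})$.

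Choose $\Phi_1<\Phi(0,\lambda_0)<\Phi_2$ with $\Phi_2-\Phi_1\le2\pi$, such that both points $e^{-2i\Phi_j}$ have distance at least 1 from $\Sigma$. In the admissible range of $\lambda$, the function $\Phi(h,\lambda)$ is continuous, strictly increasing in $\lambda$, and equal to $\lambda(1+O(\ep^{1/10}))$. The equations $\Phi(h,\lambda_j)=\Phi_j$ therefore define continuous functions $\lambda_j(h)$ with $\ep\lambda_j=c+O(\ep^{1/10})$. By Lemma 5.3, they are never eigenvalues on spinors of type $\xi$. Hence the spectral projection for the interval $(\lambda_1(h),\lambda_2(h))$ depends continuously on $h$. It is non-zero at $h=0$, and we let $\mathcal V_h$ be its range.
\end{proof}

\section{Existence of Einstein spinors in dimension four}

We can now prove the main existence theorem.

\begin{theorem}
Let $\ell\ge1$. For every $c>0$ outside a countable set, the manifold $\#\ell(S^2\times S^2)$ carries a sequence of smooth solutions of
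\[
D\psi=\lambda\psi,\qquad Ric-\tfrac12Sg=-\tfrac14T_\psi,\qquad\lambda>0,\quad\psi\not\equiv0,
\]
along which
\[
\mathrm{diam}(g)\to1,\qquad\mathrm{vol}(g)\to0,\qquad\lambda^2\int S\to\tfrac43c^2 .
\]
Their scalar curvature is $S=\frac12\lambda|\psi|^2\ge0$.
\end{theorem}

\begin{proof}
Let $c$ be as in Section 5, and let $Q$ be large. For $h\in\cB$ and $g=g_0+h$ we put
\[
\mathcal F(h)=G(g)-\chi\cT(g)+w^{-1}\delta_g^*Y(h),
\]
where the 1-form $Y(h)$ is still computed with $g_0$. The derivative of $\mathcal F$ at $0$ is $\cL$. By Lemma 2.3 and the usual quadratic estimate,
\[
\|w^2(\mathcal F(h)-\cL h)\|_{0,\alpha}\lesssim\ep^{1/4}+\|h\|_{2,\alpha}^2\lesssim\ep^{1/5}.
\]

Since $\cB$ is compact and contractible, $\mathcal V$ is trivial. We identify its projective bundle with $\cB\times\C P^{d-1}$, where $d\ge1$ is the rank. The restriction of $D_g$ to $\mathcal V_h$ becomes a continuous family of matrices $\mathcal D(h)$ with positive eigenvalues. Let $\mathcal Z$ be the closed set of all pairs $(h,[\psi])$ for which $\psi$ is an eigenvector of $\mathcal D(h)$. For such a pair we normalize $\psi$ and define
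\[
\mathcal N(h,[\psi])=-\cL^{-1}\big(\mathcal F(h)-\cL h+\tfrac14T_\psi+\chi\cT(g)\big).
\]
This does not depend on the phase of $\psi$. By Theorems 4.2 and 5.2,
\[
\|\mathcal N(h,[\psi])\|_{2,\alpha}\lesssim\ep^{1/6-1/20}=\ep^{7/60}.
\]
So $\mathcal N$ maps $\mathcal Z$ into $\cB$ for large $Q$. By elliptic regularity, it is continuous in the topology of $C^{2,\alpha/2}$. Dugundji's theorem (see [11]) extends it to a continuous map $\cB\times\C P^{d-1}\to\cB$.

Consider the self-map
\[
(h,[\psi])\longmapsto\big(\mathcal N(h,[\psi]),\ [\mathcal D(h)\psi]\big)
\]
of the compact absolute neighbourhood retract $\cB\times\C P^{d-1}$. It is homotopic to the identity, because $\cB$ is convex and $t\mathcal D(h)+(1-t)\mathrm{Id}$ is invertible for $0\le t\le1$. Its Lefschetz number is therefore $\chi(\C P^{d-1})=d\ne0$, and it has a fixed point (see [11]). The second component shows that the fixed point lies in $\mathcal Z$. The first component then gives
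\[
D_g\psi=\lambda\psi,\qquad G(g)+\tfrac14T_\psi+w^{-1}\delta^*_gY(h)=0 .
\]

The first equation is elliptic in $\psi$, and the second is elliptic in $h$. By bootstrapping, $g$ and $\psi$ are smooth. The tensor $G(g)$ is divergence-free, and so is $T_\psi$ for any eigenspinor (see [14, Section 2]). Pairing the second equation with $\delta_g^*Y(h)$, we obtain $\int_Mw^{-1}|\delta_g^*Y(h)|^2=0$. Hence $G(g)=-\frac14T_\psi$.

The trace of this equation is $S=\frac12\lambda|\psi|^2$. By Theorem 5.2, $\int S=(\frac43+o(1))\ep^2$, and $\ep\lambda\to c$. The volume is $\asymp\ep^2$. The diameters of the slices tend to zero, as one sees from the bases $(\theta_\pm,\varphi_\pm,\tau)$ on the two halves of $M$. So the diameter of $g$ tends to 1. Lemma 2.2 identifies the manifold.
\end{proof}

\begin{remark}
Replacing $\psi=\psi^++\psi^-$ by $\psi^+-\psi^-$ changes the signs of $\lambda$ and $T_\psi$. In the terminology of [14], each of these metrics thus carries both a negative and a positive Einstein spinor.
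\end{remark}

The substitution $(g,\psi)\mapsto(\lambda^2g,\lambda^{-1/2}\psi)$ turns a solution into one with eigenvalue 1. Its action is the number $\lambda^2\int S$ of Theorem 6.1, and its diameter is multiplied by $\lambda\asymp1/\ep$. This proves the following

\begin{corollary}
On each manifold $\#\ell(S^2\times S^2)$, $\ell\ge1$, the critical values of the action $W$ with $\lambda=1$ and the lower sign are dense in $(0,\infty)$. There are sequences of critical points whose action tends to zero and whose diameter tends to infinity.
\end{corollary}

Finally, we combine the existence theorem with the classical obstruction.

\begin{theorem}
For a closed simply connected smooth spin 4-manifold $X$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] the signature of $X$ is zero;
\item[(ii)] $X$ is homeomorphic to a manifold carrying an Einstein spinor with $\lambda\ne0$ and $S\ge0$;
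\item[(iii)] for all large $\ell$, the smooth manifold $X\#\ell(S^2\times S^2)$ carries such an Einstein spinor.
\end{itemize}
\end{theorem}

\begin{proof}
An Einstein spinor with $\lambda\ne0$ has $S\not\equiv0$. If $S\ge0$, then there are no harmonic spinors, and the signature vanishes by the index theorem [18]. Thus (ii) and (iii) each imply (i).

Conversely, an even unimodular form of signature zero is a sum of hyperbolic planes. By Freedman's theorem [9], $X$ is then homeomorphic to $S^4$ or to some $\#\ell(S^2\times S^2)$. By Wall's theorem [24], $X\#\ell(S^2\times S^2)$ is diffeomorphic to a connected sum of copies of $S^2\times S^2$ for all large $\ell$. On the round sphere, a suitably normalized Killing spinor is an Einstein spinor [14]. All other cases are covered by Theorem 6.1.
\end{proof}

\begin{remark}
We do not treat the case $S\le0$, in which the signature gives no known obstruction. For that sign, the volume of the slices in Lemma 1.1 becomes a convex function of $s$. It cannot vanish at both ends, so the construction does not apply.
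\end{remark}

\section{References}

\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item M. T. Anderson, A survey of Einstein metrics on 4-manifolds, Handbook of Geometric Analysis No. 3, International Press 2010, 1-39.
\item H. Baum, Th. Friedrich, R. Grunewald, I. Kath, Twistors and Killing spinors on Riemannian manifolds, Teubner 1991.
\item F. A. Belgun, The Einstein-Dirac equation on Sasakian 3-manifolds, J. Geom. Phys. 37 (2001), 229-236.
\item J.-P. Bourguignon, P. Gauduchon, Spineurs, op\'erateurs de Dirac et variations de m\'etriques, Comm. Math. Phys. 144 (1992), 581-599.
\item A. C.-P. Chu, D. Stern, A variational construction for Einstein metrics on connected sums of $S^2\times S^2$, arXiv:2610.29882.
\item W. A. Coppel, Dichotomies in stability theory, Lecture Notes in Math. 629, Springer 1978.
\item R. Fintushel, Classification of circle actions on 4-manifolds, Trans. Amer. Math. Soc. 242 (1978), 377-390.
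\item F. Finster, J. Smoller, S.-T. Yau, Particlelike solutions of the Einstein-Dirac equations, Phys. Rev. D 59 (1999), 104020.
\item M. H. Freedman, The topology of four-dimensional manifolds, J. Diff. Geom. 17 (1982), 357-453.
\item Th. Friedrich, Solutions of the Einstein-Dirac equation on Riemannian 3-manifolds with constant scalar curvature, arXiv:math/0002182.
\item A. Granas, J. Dugundji, Fixed point theory, Springer 2003.
\item M. Khuri, M. Reiris, G. Weinstein, S. Yamada, Gravitational solitons and complete Ricci flat Riemannian manifolds of infinite topological type, arXiv:2204.08048.
\item E. C. Kim, A local existence theorem for the Einstein-Dirac equation, arXiv:math/0209335.
\item E. C. Kim, Th. Friedrich, The Einstein-Dirac equation on Riemannian spin manifolds, J. Geom. Phys. 33 (2000), 128-172.
\item D. Korotkin, H. Nicolai, A periodic analog of the Schwarzschild solution, arXiv:gr-qc/9403029.
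\item M. Li, S. Sun, Compact toric Einstein four-manifolds, arXiv:2610.10425.
\item M. Li, S. Sun, Einstein metrics on the four-sphere from Kerr, arXiv:2612.45232.
\item A. Lichnerowicz, Spineurs harmoniques, C. R. Acad. Sci. Paris 257 (1963), 7-9.
\item A. Maalaoui, V. Martino, Compactness of Dirac-Einstein spin manifolds and horizontal deformations, arXiv:2203.14163.
\item A. Maalaoui, V. Martino, A conformally invariant Dirac-type equation on compact spin manifolds: the effect of the geometry, arXiv:2604.08738.
\item R. C. Myers, Higher-dimensional black holes in compactified space-times, Phys. Rev. D 35 (1987), 455-466.
\item T. Ozuch, Positive Einstein metrics on infinitely many four-manifolds, arXiv:2610.08052.
\item R. M. Wald, General relativity, University of Chicago Press 1984.
\item C. T. C. Wall, On simply-connected 4-manifolds, J. London Math. Soc. 39 (1964), 141-149.
\end{enumerate}

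\end{document}
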